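\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,xspace,algorithm,algorithmic}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Fact}{Fact}

\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\AlgNetwork}{{\sc AlgNetwork}\xspace}

\begin{document}

\title{Networked Proportionality in Cake Cutting\\ with Nearly Optimal Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A division of a cake is \emph{proportional on a graph $G$} if each agent finds her share at least as good as the average share of her neighbors. We study how the number of Robertson--Webb queries needed for such a division depends on $G$. Let $D$ be the largest Hamming distance between two columns of the Laplacian of $G$. It is at most $2\Delta+2$ if $G$, or its complement, has maximum degree $\Delta$.

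We give a randomized protocol that always allocates the whole cake, is exactly proportional on $G$, and makes $O(nD\log^3 n)$ queries in expectation, for arbitrary valuations of the $n$ agents. On every network of bounded degree this is near-linear. Next, we prove a lower bound for each individual graph. The two bounds agree up to a factor $O(\log^3 n)$ on bounded-degree graphs, their complements, regular graphs without $4$-cycles, and sparse and dense random graphs. A separate argument gives the same conclusion for balanced complete bipartite graphs.
\end{abstract}

\section{Introduction}

Cake cutting asks how to divide a heterogeneous resource among $n$ agents whose valuations can be learned only through queries. The most basic fairness requirement is proportionality: everyone should receive a $1/n$ fraction of her value for the cake. It can be met with $O(n\log n)$ queries~\cite{EP84}.

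Bei, Qiao and Zhang~\cite{BQZ17} and Abebe, Kleinberg and Parkes~\cite{AKP17} placed the agents on a network and let each of them compare herself with her neighbors only. One motivation was the hope that a large population in which everyone has few acquaintances could be served by cheap protocols. For proportionality, the evidence so far has pointed the other way. The protocols designed for it use exponentially many queries~\cite{BQZ17,BSW20}, and on some dense graphs $\Omega(n^2)$ queries are necessary~\cite{TF21}. Polynomial bounds follow from the recent envy-free protocols for the complete graph~\cite{MS26,FH26,Aziz26}, but their exponents are at least six, and they make no use of the network.

In this paper we show that the hope was justified. Our first result (Theorem~\ref{thm:main}) is a Las Vegas protocol that finds a complete and exactly proportional allocation on any connected graph with
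\[
O(nD\log^3 n)
\]
expected queries. Here $D\le n$ is the largest number of agents who can tell the roles of two vertices apart (Definition~\ref{def:dist}). On a graph of maximum degree $\Delta$ the bound is $O(n\Delta\log^3 n)$. Thus on paths, cycles, grids and bounded-degree expanders, networked proportionality costs no more than classical proportionality, up to logarithmic factors. The same holds for the complete graph and all graphs of bounded co-degree.

Two things make a near-linear bound difficult. First, there may be no room for error. When all agents agree, every constraint holds with equality, and when they nearly agree, the disagreement can be arbitrarily small in terms of $n$. Second, in a sparse network only polylogarithmically many pieces can be shown to everybody, so the protocol must exploit a disagreement without learning who else shares it.

Our second result (Theorem~\ref{thm:lower} and Proposition~\ref{prop:bipartite}) gives lower bounds for individual graphs. They show that the protocol is optimal up to the factor $\log^3n$ on the families listed in Corollary~\ref{cor:tight}. We do not obtain matching bounds for every graph, and the paper concerns proportionality only; the conclusion describes what remains open.

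\subsection{Related Work}

Proportionality on networks was defined in~\cite{BQZ17,AKP17}. The first of these papers gives a protocol for descendant graphs of depth $d$ with $n^2\cdot d!$ cuts. Bei, Sun, Wu, Zhang, Zhang and Zi~\cite{BSW20} gave a deterministic protocol for all graphs with a singly exponential number of queries. Tucker-Foltz~\cite{TF21} proved the $\Omega(n^2)$ lower bound, using a dense random construction.

An envy-free allocation is proportional on every graph. Aziz and Mackenzie~\cite{AM16} found the first bounded envy-free protocol. Polynomial protocols are due to Mackenzie and Suzuki~\cite{MS26}, Farhadi and Hajiaghayi~\cite{FH26}, and Aziz~\cite{Aziz26}. Envy-freeness on trees is studied in~\cite{BQZ17,GHMR22}. For classical proportionality, the deterministic complexity is $\Theta(n\log n)$~\cite{EP84,EP06}, and Shah~\cite{Shah26} showed that the randomized complexity is $\Theta(n)$.

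Several of our tools have clear ancestors. Computing numerical compensation and then paying it with small pieces of cake is the framework of~\cite{MS26,FH26}. Proposition~\ref{prop:round} combines halving with rounding to a vertex of a polytope, as in Beck and Fiala~\cite{BF81} and in the consensus-splitting algorithm of Alon and Graur~\cite{AG20}. Proposition~\ref{prop:good} uses Hyers' argument for approximately additive functions~\cite{Hyers41}. Theorem~\ref{thm:lower} extends the boundary-counting argument of~\cite{TF21} to all graphs and to randomized protocols.

\section{Our Framework}

The cake is $[0,1]$, and a piece is a finite union of intervals. Agent $i\in[n]$ has a valuation $v_i$ given by a nonnegative density, with $v_i([0,1])=1$. An allocation $A=(A_1,\dots,A_n)$ is a partition of the whole cake into pieces.

We use the Robertson--Webb model~\cite{RW98}. An evaluation query returns $v_i([a,b])$. A cut query returns the leftmost $b\ge a$ for which $v_i([a,b])$ has a given value. Computation between queries is free, and protocols may draw uniform real numbers. A protocol is \emph{Las Vegas} if on every input it almost surely stops with a correct output. Its cost is its expected number of queries on the worst input.

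\subsection{Fairness Notions on Graphs}

The agents are the vertices of a simple undirected graph $G$, and $N(i)$ is the neighborhood of $i$. We assume that $G$ is connected and $n\ge2$; otherwise one component can receive the whole cake.

\begin{Def}[\cite{BQZ17,AKP17}]
An allocation $A$ is \emph{proportional on $G$} if $|N(i)|\,v_i(A_i)\ge\sum_{j\in N(i)}v_i(A_j)$ for all $i$.
\end{Def}

Let $L$ be the Laplacian of $G$: $L_{ii}=|N(i)|$, $L_{ij}=-1$ for adjacent $i,j$, and $L_{ij}=0$ otherwise. Define the \emph{surplus} of agent $i$ and the \emph{total surplus} by
\[
F_i(A)=\sum_jL_{ij}v_i(A_j),\qquad S(A)=\sum_iF_i(A).
\]
Then $A$ is proportional on $G$ exactly when $F(A)\ge0$.

\begin{Fact}\label{fact:lap}
Every $u\in\mathbb R^n$ satisfies $\max_iu_i-\min_iu_i\le n^2\max_i(Lu)_i$. For every $z\perp\one$ there is a vector $u\perp\one$ with $Lu=z$, and it satisfies $\|u\|_\infty\le n^2\|z\|_\infty$.
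\end{Fact}
\begin{proof}
Take two consecutive distinct values of $u$, and let $U$ be the set of vertices with at least the larger value. The sum $\sum_{i\in U}(Lu)_i$ equals the sum of the positive differences $u_i-u_j$ over the edges leaving $U$. There is such an edge, so the two values differ by at most $n\max_i(Lu)_i$. Adding these gaps proves the first claim. It shows that the kernel of $L$ is spanned by $\one$, and the second claim follows by the symmetry of $L$.
\end{proof}

\noindent\fbox{\parbox{0.97\textwidth}{{\bf Goal:} For a given graph $G$, determine the least cost of a protocol whose output is proportional on $G$.}}

\subsection{Motivation for the Graph Parameter}

If a piece passes from agent $j$ to agent $k$, the surplus of $i$ can change only when $L_{ij}\ne L_{ik}$. No other agent needs to be consulted about the transfer.

\begin{Def}\label{def:dist}
For a set $U$ of vertices, let $\Gamma(U)$ be the set of agents $i$ for whom $L_{ij}$ is not constant over $j\in U$. Write $\Gamma(j,k)=\Gamma(\{j,k\})$, and put
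\[
\dist(j,k)=|\Gamma(j,k)|,\qquad D=\max_{j,k}\dist(j,k).
\]
Let $\tau(G)$ be the least weight of a spanning tree of the complete graph on $[n]$ with edge weights $\dist(j,k)$.
\end{Def}

For $j\neq k$ we have $\Gamma(j,k)=(N(j)\,\triangle\,N(k))\cup\{j,k\}$. Hence $2\le D\le n$, and $D\le2\Delta+2$ if $G$ or its complement has maximum degree $\Delta$. We will often use
\begin{equation}\label{eq:gamma}
|\Gamma(U)|\le D(|U|-1).
\end{equation}

\paragraph{Lengths, discrepancies and scores.}
In Sections~\ref{sec:round} and~\ref{sec:main} we measure the cake by agent~$1$ and write $|P|=v_1(P)$. For $0<a<1$ let $c(a)$ be the leftmost point with $v_1([0,c(a)])=a$, and put $c(0)=0$ and $c(1)=1$. We identify $[a,b)$ with the interval $[c(a),c(b))$ of cake, and join the two ends to form a circle of length one. An arc of this circle can be located and evaluated with $O(1)$ queries.

The \emph{discrepancy} of a piece $P$ and its \emph{size} are
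\[
\xi(P)=(v_i(P)-|P|)_{i\in[n]},\qquad\|P\|=\|\xi(P)\|_\infty.
\]
The \emph{score} of $P$ at vertex $j$ is $q_j(P)=\sum_iL_{ij}v_i(P)=(L\xi(P))_j$. Discrepancies and scores are additive, and they vanish on the whole cake. Since $\xi_1(P)=0$, Fact~\ref{fact:lap} gives the last of the following relations:
\begin{equation}\label{eq:score}
S(A)=\sum_jq_j(A_j),\qquad\sum_jq_j(P)=0,\qquad\max_jq_j(P)\ge\|P\|/n^2.
\end{equation}

\section{Rounding Fractional Allocations}\label{sec:round}

A \emph{fractional allocation} $x$ is a partition of the cake into pieces, with a probability vector $x^P$ over the agents for each piece $P$. Its surpluses are $F_i(x)=\sum_Pv_i(P)(Lx^P)_i$. Let $U_P$ be the support of $x^P$. The piece $P$ is \emph{shared} if $|U_P|\ge2$, and its \emph{weight} is $\sum_{i\in\Gamma(U_P)}v_i(P)$. The \emph{excess} of $x$ is $\sum_P(|U_P|-1)$.

\begin{Prop}\label{prop:round}
Let $x$ have excess at most $2n$. Suppose that each shared piece has weight at most $w$ and consists of at most $\kappa$ intervals. For $0<\delta<1$, one can find an allocation $A$ with $\|F(A)-F(x)\|_\infty\le\delta w$ using $O(\kappa nD\log(n/\delta))$ queries.
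\end{Prop}
\begin{proof}
We repeat the following round. For each shared piece $P$, every agent in $\Gamma(U_P)$ evaluates $P$ and marks a point that halves it for her. A piece of weight zero is given to any member of $U_P$, which changes no surplus. Otherwise we cut $P$ at a weighted median of the marks, where agent $i$ has weight $v_i(P)$. The agents whose marks lie at or to the left of the cut carry at least half of the weight, and have at least half of their value on the left. The same is true on the right. So each part has at most $3/4$ of the weight of $P$. The agents in $\Gamma(U_P)$ evaluate both parts, and both parts inherit $x^P$.

Suppose that this creates $r$ parts. Consider the polytope of all ways to choose new probability vectors for them without enlarging any support or changing any surplus. It is nonempty. It is also known to the protocol, because redistributing a part of $P$ inside $U_P$ does not affect agents outside $\Gamma(U_P)$. It is defined by nonnegativity and $r+n$ equations, so a vertex has at most $r+n$ positive coordinates. We move to a vertex. The excess is now at most $n$, and no weight has increased.

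By~\eqref{eq:gamma}, a round takes $O(\kappa nD)$ queries. After $T$ rounds there are at most $n$ shared pieces, each of weight at most $(3/4)^Tw$. Give each to any member of its support. Two entries of $L$ differ by at most $n$, so each surplus changes by at most $n^2(3/4)^Tw$. Thus $T=O(\log(n/\delta))$ suffices.
\end{proof}

One large disagreement is enough to give everybody a positive surplus, and so to absorb the rounding error.

\begin{Prop}\label{prop:large}
Given a union $X$ of at most $\kappa$ intervals with $\|X\|\ge n^{-16}$, one can find an allocation that is proportional on $G$ using $O(\kappa nD\log n)$ queries.
\end{Prop}
\begin{proof}
All agents evaluate $X$. Let $k$ maximize $q_k(X)$, so that $n^{-18}\le q_k(X)\le n$. Put $\theta=1/(8n^4)$, and let $u\perp\one$ solve
\[
(Lu)_i=\theta\big(q_k(X)/n-L_{ik}v_i(X)\big).
\]
The right-hand sides sum to zero and have absolute value at most $2\theta n$. Hence $u$ exists and $\|u\|_\infty\le1/(4n)$. Share $X$ according to $(1-\theta)\one/n+\theta e_k+u$, and its complement according to $\one/n+u$. Both are probability vectors, and every agent has surplus
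\[
\theta L_{ik}v_i(X)+(Lu)_i=\theta q_k(X)/n\ge n^{-23}/8.
\]
Apply Proposition~\ref{prop:round} with $w=n$ and $\delta=n^{-24}/8$.
\end{proof}

\section{Proportionality on Arbitrary Graphs}\label{sec:main}

The protocol has four phases. (1) \emph{Cut phase:} it cuts the cake at random into $n$ pieces of equal length. (2) \emph{Assign phase:} it hands them out so that the total surplus is nonnegative. (3) \emph{Exchange phase:} it moves at most three pieces, after which the total surplus is at least an inverse polynomial fraction of every individual deficit. (4) \emph{Compensate phase:} it spreads the total surplus over all agents by transferring parts of short arcs.

The deficits may be arbitrarily small, and the last phase needs arcs of a comparable length on which the agents concerned nearly agree. The randomness is used only to make such arcs easy to find.

Throughout this section $n\ge2^{16}$, and
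\[
\ell=1/(2n),\qquad p=2^{-16},\qquad K=\lceil200\ln n\rceil.
\]

\subsection{Cutting the Cake}

Write $\xi(a,t)$ for the discrepancy of the arc $[a,a+t)$. A \emph{random pair} $Z$ consists of the two arcs $[a,a+s)$ and $[b,b+\ell-s)$. Here $a,b$ are uniform on the circle, $s$ is uniform in $[0,\ell]$, and the three are independent. Put $\xi(Z)=\xi(a,s)+\xi(b,\ell-s)$ and $\|Z\|=\|\xi(Z)\|_\infty$, even if the arcs overlap.

Let $\varepsilon\geq 0$ be the least number with $\Pr[\|Z\|>\varepsilon]\le p$. Then $\Pr[\|Z\|\ge\varepsilon]\ge p$. The number $\varepsilon$ depends only on the valuations, and the protocol does not know it. The next proposition says that it controls short arcs of \emph{every} length.

\begin{Prop}\label{prop:good}
There is a set of \emph{bad} points, of length at most $32p$ and depending only on the valuations, such that every arc of length at most $\ell/4$ with no bad endpoint has size at most $164\varepsilon$.
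\end{Prop}
\begin{proof}
All norms below are maximum norms. Fix $t\le\ell/2$. Draw $a,b$ uniformly, and draw $s$ uniformly from $[0,\ell-t]$. Let $Z$ and $Z'$ be the pairs with parameters $(a,b,s)$ and $(a,b,s+t)$. Each has size greater than $\varepsilon$ with probability at most $2p$, and
\[
\xi(Z')-\xi(Z)=\xi(a+s,t)-\xi(b+\ell-s-t,t).
\]
The two starting points on the right are independent and uniform. Fixing the second one suitably gives a vector $\varphi(t)$, of norm at most one, with $\Pr_a[\|\xi(a,t)-\varphi(t)\|>2\varepsilon]\le4p$. For $\ell/2<t\le\ell$ put $\varphi(t)=2\varphi(t/2)$. Then
\begin{equation}\label{eq:conc}
\Pr_a\big[\|\xi(a,t)-\varphi(t)\|>4\varepsilon\big]\le8p\qquad\text{for all }t\in[0,\ell].
\end{equation}

Since $\xi(a,s+t)=\xi(a,s)+\xi(a+s,t)$ and $24p<1$, we obtain
\begin{equation}\label{eq:add}
\|\varphi(s+t)-\varphi(s)-\varphi(t)\|\le12\varepsilon\qquad\text{whenever }s+t\le\ell.
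\end{equation}
There is a value of $s$ conditional on which a random pair has size greater than $\varepsilon$ with probability at most $p$. For this $s$, \eqref{eq:conc} and $17p<1$ give $\|\varphi(s)+\varphi(\ell-s)\|\le9\varepsilon$. By~\eqref{eq:add}, $\|\varphi(\ell)\|\le21\varepsilon$.

Let $M=\sup_t\|\varphi(t)\|$, which is finite. For $t\le\ell/2$, \eqref{eq:add} gives $\|\varphi(t)\|\le M/2+6\varepsilon$. For $t>\ell/2$ it gives
\[
\|\varphi(t)\|\le\|\varphi(\ell)\|+\|\varphi(\ell-t)\|+12\varepsilon\le M/2+39\varepsilon.
\]
Hence $M\le78\varepsilon$, and $\Pr_a[\|\xi(a,t)\|>82\varepsilon]\le8p$ for every $t\in[0,\ell]$.

Call $a$ bad if $\|\xi(a,t)\|>82\varepsilon$ for more than a quarter of all $t\in[0,\ell]$. By Markov's inequality the bad points have length at most $32p$. Suppose that $t\le\ell/4$ and neither $a$ nor $a+t$ is bad. The points $b$ between $a+t$ and $a+\ell$ have length at least $3\ell/4$. For one of them, both $[a,b)$ and $[a+t,b)$ have size at most $82\varepsilon$. Subtracting proves the claim.
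\end{proof}

The cut phase is as follows.
\begin{enumerate}
\item Draw $8/p$ random pairs, and let all agents evaluate them. Among those whose two arcs are disjoint, let $Z_0$ have the largest size. Draw two further pairs $Z_1,Z_2$, and let all agents evaluate them too. The phase \emph{fails} if $Z_0$ does not exist or the six arcs of $Z_0,Z_1,Z_2$ are not disjoint.
\item Let $H$ be a piece of largest size among $Z_0\cup Z_1$, $Z_0\cup Z_2$ and $Z_1\cup Z_2$.
\item Concatenate the remaining arcs of the circle and cut them into $K(n-1)$ cells of equal length, grouped into $K$ blocks of $n-1$ consecutive cells. For each block $b$ draw an independent uniform shift $\sigma_b$ modulo $n-1$. For $1\le g\le n-1$, let $P_g$ consist of cell number $g+\sigma_b$ (modulo $n-1$) of every block $b$.
\end{enumerate}
The pieces $H,P_1,\dots,P_{n-1}$ partition the cake, and each has length $1/n$. Any union of consecutive pieces $P_g$ consists of $O(K)$ arcs. The phase takes $O(nK)$ queries.

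\begin{Prop}\label{prop:cut}
With probability at least $0.9$, the cut phase does not fail and the following hold.
\begin{enumerate}
\item[(1)] $\|H\|\ge2\varepsilon/3$.
\item[(2)] Each of the $n$ pieces contains a union $T$ of at most $K+4$ arcs such that $|T|\ge\ell$ and at most one eighth of the length of $T$ is bad.
\end{enumerate}
\end{Prop}
\begin{proof}
The arcs of a random pair overlap with probability at most $\ell\le p/2$. So each of the first $8/p$ pairs has disjoint arcs and size at least $\varepsilon$ with probability at least $p/2$. Thus $Z_0$ exists and $\|Z_0\|\ge\varepsilon$, except with probability $e^{-4}$. The arcs of $Z_1,Z_2$ cause an overlap with probability at most $10/n$. Property (1) follows from
\[
2\xi(Z_0)=\xi(Z_0\cup Z_1)+\xi(Z_0\cup Z_2)-\xi(Z_1\cup Z_2).
\]

The expected bad fraction of each of $Z_1,Z_2$ is at most $32p$, so each exceeds $1/8$ with probability at most $1/256$. The piece $H$ contains one of these two pairs, which serves as $T$.

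Now fix $H$. The bad fraction of its complement is at most $64p$. The bad fraction of $P_g$ is an average of $K$ independent variables in $[0,1]$, and its mean is at most $64p$. By Hoeffding's inequality it exceeds $1/8$ with probability at most $e^{-K/50}\le n^{-4}$. We take $T=P_g$ and apply a union bound.
\end{proof}

\subsection{Creating a Total Surplus}

Let $h$ be a vertex maximizing $q_h(H)$. We call it the \emph{hub}.

\begin{Prop}[Assign phase]\label{prop:assign}
With $O(nD\log^3n)$ queries one can give one of the $n$ pieces to each agent so that $A_h=H$ and $S(A)\ge q_h(H)\ge0$.
\end{Prop}
\begin{proof}
For a list $\mathcal P$ of $k$ pieces and a set $U$ of $k$ vertices, let
\[
\alpha(\mathcal P,U)=\frac1k\sum_{P\in\mathcal P}\sum_{j\in U}q_j(P)
\]
be the expected total score of a uniformly random bijection between them. We recursively find a bijection with at least this score. The case $k=1$ is trivial.

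If $k$ is even, split $\mathcal P$ into its first and second halves, and split $U$ into two equal sets. There are two ways to pair the halves with the sets. For each, add the two values of $\alpha$; the average of the two sums is $\alpha(\mathcal P,U)$. Choose the better pairing and recurse. Comparing the two requires only the values of the halves to the agents in $\Gamma(U)$.

If $k\ge3$ is odd, fix $o\in U$. The quantity $q_o(P)+\alpha(\mathcal P-P,U-o)$ has average $\alpha(\mathcal P,U)$ over $P\in\mathcal P$. Up to a constant it equals
\[
f(P)=q_o(P)-\frac1{k-1}\sum_{j\in U-o}q_j(P),
\]
which is additive and depends only on the agents in $\Gamma(U)$. Repeatedly split the list into near-halves and keep a half with the larger average of $f$. This finds a piece $P$ that is at least average. The agents in $\Gamma(U)$ evaluate $P$, we give it to $o$, and we recurse.

Every list that occurs is a range of consecutive pieces with some earlier choices removed. The removed pieces have been evaluated by all agents in the current $\Gamma(U)$, since these sets only shrink. A call therefore takes $O(|\Gamma(U)|K\log n)$ queries. The recursion has depth $O(\log n)$, and the sets $U$ at each depth are disjoint. By~\eqref{eq:gamma} the total is $O(nD\log^3n)$.

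We apply this to $P_1,\dots,P_{n-1}$ and the vertices other than $h$. By~\eqref{eq:score}, the initial value of $\alpha$ is $q_h(H)/(n-1)\ge0$.
\end{proof}

The total surplus of $A$ may still be negligible in comparison with an individual deficit. The next step corrects this. Its key point is that we account for all discrepancies relative to the hub, so moving a piece to the hub introduces no new unknown.

\begin{Prop}[Exchange phase]\label{prop:exchange}
With $O(nD\log^2n)$ further queries one can find a number $W\ge\|H\|$, one of the $n$ pieces having size at least $W$, and a reassignment $B$ of the pieces, such that $F(B)$ is known and
\[
S(B)\ge\frac W{2n^5},\qquad\|F(B)\|_\infty\le n^2W.
\]
\end{Prop}
\begin{proof}
Put $\gamma_j(P)=q_j(P)-q_h(P)$, which depends only on the agents in $\Gamma(j,h)$. The pieces have equal lengths and their discrepancies sum to zero. Hence every reassignment $B$ satisfies
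\begin{equation}\label{eq:hub}
F_i(B)=\sum_j(L_{ij}-L_{ih})\,\xi_i(B_j),\qquad S(B)=\sum_j\gamma_j(B_j).
\end{equation}
For each $j\ne h$, the agents $i\in\Gamma(j,h)$ evaluate $A_j$. Let $W_0$ be the maximum of $\|H\|$ and all the numbers $|\xi_i(A_j)|$ so obtained. If $W_0=\|H\|$, take $W=W_0$ and $B=A$. The claims then follow from Proposition~\ref{prop:assign}, \eqref{eq:score} and~\eqref{eq:hub}. Otherwise we know a piece $X\ne H$ with $\|X\|\ge W_0>0$, and all agents evaluate it.

\medskip\noindent\emph{A piece that scores much better elsewhere than at the hub.}
If $q_h(X)\le\frac12\max_kq_k(X)$, put $Y=X$. By~\eqref{eq:score}, $\max_k\gamma_k(Y)\ge\|Y\|/(2n^2)$.

Otherwise $q_h(X)>W_0/(2n^2)$. The scores of all pieces at $h$ sum to zero, and $q_h(H)\ge0$. So the pieces other than $H$ and $X$ have total score less than $-W_0/(2n^2)$ at $h$. A binary search as in Proposition~\ref{prop:assign}, now consulting all agents, takes $O(nK\log n)$ queries and finds one of them, $Y$, with $q_h(Y)\le-W_0/(2n^3)$. All agents evaluate $Y$. By~\eqref{eq:score},
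\[
\max_k\gamma_k(Y)\ge\|Y\|/n^2+W_0/(2n^3).
\]

Put $W=\max\{W_0,\|Y\|\}$; one of $X,Y$ has size at least $W$. In both cases we know $j,k\ne h$ such that
\begin{equation}\label{eq:witness}
Y=A_j,\qquad\gamma_k(Y)\ge W/(2n^3).
\end{equation}

\medskip\noindent\emph{The exchange.}
Write $S=S(A)$, $d_i=\gamma_i(A_i)$ and $r_i=\gamma_i(H)$. Consider the following candidates.
\begin{itemize}
\item The allocation $A$, with total surplus $S=\sum_{i\ne h}d_i$.
\item For each $i\ne h$, the swap of $A_i$ and $H$, with total surplus $S-d_i+r_i$.
\item If $k\ne j$, the cycle that gives $H$ to $j$, $Y$ to $k$, and $A_k$ to $h$. Its total surplus is $S-d_j-d_k+r_j+\gamma_k(Y)$.
\end{itemize}
Let $B$ be a candidate with the largest total surplus $S^*$, so $S^*\ge S\ge0$. Each vertex $i\ne h$ holds $A_i$, $H$ or $Y$ in $B$. Thus every term of~\eqref{eq:hub} is known, and $\|F(B)\|_\infty\le n^2W$.

The scores of $H$ sum to zero and are largest at $h$, so $r_i\ge-nq_h(H)\ge-nS$. The swaps then give
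\[
d_i\ge S+r_i-S^*\ge-nS^*\qquad(i\ne h).
\]
If $k=j$, then $\gamma_k(Y)=d_j\le S+n(n-2)S^*\le n^2S^*$. If $k\ne j$, then $S-d_j-d_k\ge-n(n-3)S^*$, and the cycle gives
\[
S^*\ge\gamma_k(Y)-n(n-3)S^*-nS^*.
\]
So $\gamma_k(Y)\le n^2S^*$ in this case too. Together with~\eqref{eq:witness}, this proves $S^*\ge W/(2n^5)$.
\end{proof}

\subsection{The Protocol}

Algorithm~\ref{alg:main} puts the phases together. Agents are indexed modulo $n$ in the compensate phase; $j$ and $j+1$ need not be adjacent in $G$.

\begin{algorithm}[ht]
\caption{\AlgNetwork$(G)$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A connected graph $G$ on $n\ge2^{16}$ vertices.
\STATE Run the cut phase, and restart if it fails.
\STATE Run the assign and exchange phases, obtaining $B$ and $W$.
\STATE\label{step:zero} If $W=0$, return $B$.
\STATE\label{step:large} If $W\ge n^{-16}$, apply Proposition~\ref{prop:large} to a piece of size at least $W$ and return the result.
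\STATE Set $\Lambda=n^{13}W$.
\FOR{each agent $j$}
\STATE\label{step:reserve} Try $\lceil10\ln n\rceil$ independent arcs of length $\Lambda$, each starting at a uniform point of $B_j$. Let $R_j$ be one that lies in $B_j$ and has $|\xi_i(R_j)|\le250W$ for all $i\in\Gamma(j,j+1)$. If there is none, restart.
\ENDFOR
\STATE Find $u\perp\one$ with $Lu=\frac{S(B)}n\one-F(B)$. Set $y_j=\big(2n^5W-\sum_{k\le j}u_k\big)/\Lambda$ for $1\le j\le n$.
\STATE\label{step:frac} Let $x$ be obtained from $B$ by moving a fraction $y_j$ of $R_j$ from $j$ to $j+1$, for every $j$.
\STATE\label{step:round} Round $x$ by Proposition~\ref{prop:round} with $w=2n^{14}W$ and $\delta=n^{-20}/8$, and return the result.
\end{algorithmic}
\end{algorithm}

\begin{Thm}\label{thm:main}
For every connected graph $G$ on $n$ vertices, there is a Las Vegas protocol that outputs a complete allocation proportional on $G$ with $O(nD\log^3n)$ expected queries. The implied constant is absolute.
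\end{Thm}
\begin{proof}
For $n<2^{16}$ we use the protocol of~\cite{BSW20}, which finds a complete proportional allocation on any graph with a number of queries bounded in terms of $n$ alone. For larger $n$ we use \AlgNetwork.

\medskip\noindent\emph{Every output is correct.}
In line~\ref{step:zero} we have $F(B)=0$, and line~\ref{step:large} is correct by Proposition~\ref{prop:large}. Consider the remaining case, $0<W<n^{-16}$.

We have $\|Lu\|_\infty\le2n^2W$, so $\|u\|_\infty\le2n^4W$ by Fact~\ref{fact:lap}. Therefore $0\le y_j\le4n^{-8}$, and $x$ is a fractional allocation of excess at most $n$. Since $u\perp\one$, the identity $\Lambda(y_{j-1}-y_j)=u_j$ holds for all $j$ modulo $n$. It follows that
\begin{align*}
F_i(x)&=F_i(B)+\sum_j(L_{i,j+1}-L_{ij})\,y_j\big(\Lambda+\xi_i(R_j)\big)\\
&=F_i(B)+(Lu)_i+\sum_j(L_{i,j+1}-L_{ij})\,y_j\,\xi_i(R_j).
\end{align*}
The first two terms add up to $S(B)/n\ge W/(2n^6)$. In the last sum, a coefficient is nonzero only if $i\in\Gamma(j,j+1)$, and then $|\xi_i(R_j)|\le250W$. Also $\sum_j|L_{i,j+1}-L_{ij}|\le4n$. Hence
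\[
F_i(x)\ge\frac W{2n^6}-4n\cdot4n^{-8}\cdot250W\ge\frac W{4n^6}.
\]
Each $R_j$ has weight at most $n(\Lambda+250W)\le w$. Line~\ref{step:round} thus changes each surplus by at most $\delta w=W/(4n^6)$, and the output is proportional on $G$.

\medskip\noindent\emph{An attempt succeeds with probability at least $1/2$.}
Suppose that the conclusions of Proposition~\ref{prop:cut} hold and line~\ref{step:reserve} is reached. Then $\Lambda<n^{-3}\le\ell/4$ and $164\varepsilon\le246\|H\|\le250W$. By Proposition~\ref{prop:good}, any arc of length $\Lambda$ in $B_j$ with no bad endpoint is accepted.

Let $T\subseteq B_j$ be the set from Proposition~\ref{prop:cut}. The points $a\in T$ with $[a,a+\Lambda]\not\subseteq T$ have length at most $(K+4)\Lambda\le|T|/4$. Among the others, those for which $a$ or $a+\Lambda$ is bad have length at most $|T|/4$. The acceptable starting points therefore have length at least $|T|/2\ge|B_j|/4$. Each trial succeeds with probability at least $1/4$, and all $n$ arcs $R_j$ are found except with probability $n(3/4)^{10\ln n}<1/n$.

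\medskip\noindent\emph{The number of queries.}
The first three phases take $O(nD\log^3n)$ queries. Line~\ref{step:large} takes $O(nD\log^2n)$, because each piece has $O(K)$ intervals. Lines~\ref{step:reserve} and~\ref{step:round} take $O(nD\log n)$ in total. The expected number of attempts is at most two.
\end{proof}

Note that the bound does not depend on $\varepsilon$, on $W$, or on any regularity of the densities. The protocol reaches the scale of the disagreement, however small it is, by cutting arcs of length $\Lambda$ directly.

\section{Lower Bounds on Individual Graphs}\label{sec:lower}

In this section length means Lebesgue measure, and an agent is \emph{uniform} if her density is~$1$. The \emph{query points} of an agent are the endpoints of the intervals occurring in her queries and answers; each query contributes at most two. Together with $0$ and $1$, they split the cake into her \emph{gaps}.

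\begin{Fact}\label{fact:perturb}
Run a Las Vegas protocol on an input in which agent $i$ is uniform. Almost surely, the output satisfies $F_i\ge0$ also when her density is replaced by any positive step function, with rational breakpoints and values, under which every gap keeps its value.
\end{Fact}
\begin{proof}
Fix such a step function in advance, and run the protocol on both inputs with the same random choices. Whenever the function preserves the values of the gaps of the original run, all answers coincide; positivity makes the answers to cut queries unique. The outputs then coincide as well, so a violation has probability zero. There are only countably many such functions.
\end{proof}

\begin{Thm}\label{thm:lower}
For every connected graph $G$, a Las Vegas protocol for proportionality on $G$ almost surely makes at least $\tau(G)/2$ queries when all agents are uniform.
\end{Thm}
\begin{proof}
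Let $u_j$ be the length of the output piece $A_j$. Then $F(A)=Lu$ is nonnegative and sums to zero. So $F(A)=0$, and $u_j=1/n$ for all $j$ by Fact~\ref{fact:lap}.

Ignore isolated points of the pieces. Suppose that the owner changes from $j$ to $k$ at a point $a$, and let $i\in\Gamma(j,k)$. If $a$ is not a query point of $i$, it lies inside one of her gaps. We can move a little of her value across $a$, within this gap, from the side with the larger of $L_{ij},L_{ik}$ to the other side. This makes $F_i$ negative, which by Fact~\ref{fact:perturb} almost surely cannot be done. So $a$ is a query point of at least $\dist(j,k)$ agents.

Read from left to right, the owners form a walk that visits all $n$ agents. Its weight under $\dist$ is at least $\tau(G)$, and each query accounts for at most two query points.
\end{proof}

One might expect $\tau(G)$ to govern the complexity on every graph. This is false. The complete bipartite graph $K_{k,k}$ has $\tau=O(k)$ and $D=2k$, and here the upper bound is the right one.

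\begin{Prop}\label{prop:bipartite}
Every Las Vegas protocol for proportionality on $K_{k,k}$ has cost $\Omega(k^2)$.
\end{Prop}
\begin{proof}
Let $k$ be large and $s=\lfloor k/10\rfloor$. Divide the cake into $s$ equal segments. To each segment attach two agents of its own, one from each side of the graph, who value only that segment. The remaining agents, at least $1.8k$ in number, are uniform. If one side received no positive length of a segment, the attached agent on that side would have negative surplus. Thus both sides own a part of every segment.

Consider a uniform agent $i$ who is asked at most $s/100$ queries. Her gaps of length at most $2/s$ have total length at most $(2s/100+1)\cdot2/s\le0.05$. Each longer gap contains a whole segment, and hence an interval owned by one of her neighbors. Move almost all of the value of each such gap onto that interval. Her neighbors' pieces are then worth at least $0.9$ to her in total, while her own is worth at most its length. By Fact~\ref{fact:perturb}, $A_i$ has length at least $0.9/k$.

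Fewer than $1.2k$ agents can have pieces this long. So at least $0.6k$ agents are asked more than $s/100$ queries each.
\end{proof}

\begin{Cor}\label{cor:tight}
Up to a factor $O(\log^3n)$, the least cost of a Las Vegas protocol for proportionality on a connected graph $G$ is
\begin{enumerate}
\item[(1)] $n$, if $G$ or its complement has bounded degree;
\item[(2)] $n\Delta$, if $G$ is $\Delta$-regular and has no $4$-cycle;
\item[(3)] $\rho n^2$, with high probability, if $G$ is the random graph $G(n,\rho)$ with $100\ln n/n\le\rho\le1/2$;
\item[(4)] $n^2$, if $G$ is a balanced complete bipartite graph.
\end{enumerate}
\end{Cor}
\begin{proof}
In the first three cases all distances $\dist(j,k)$ with $j\ne k$ have the same order, so $\tau(G)=\Theta(nD)$ and Theorems~\ref{thm:main} and~\ref{thm:lower} apply. In (1) the distances are bounded. In (2) two vertices share at most one neighbor, so the distances lie between $\max\{2,2\Delta-2\}$ and $2\Delta+2$. In (3) the variable $\dist(j,k)-2$ is binomial with parameters $n-2$ and $2\rho(1-\rho)$. By the Chernoff bound, with high probability all distances are $\Theta(\rho n)$; the graph is also connected with high probability. Case (4) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:bipartite}.
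\end{proof}

\section{Conclusion}

We have shown that exact proportionality on a network can be achieved with $O(nD\log^3n)$ expected queries. This is near-linear on every network of bounded degree, and nearly optimal on several broad families of graphs.

Three questions remain open here. Our bounds are far apart on very irregular graphs such as stars, and we do not know whether the number of edges, up to logarithmic factors, always suffices. We do not know whether a deterministic protocol can be near-linear on all bounded-degree graphs. Finally, our method relies on each agent having a single linear constraint, so it does not give comparable bounds for envy-freeness on networks.

\begin{thebibliography}{99}\small

\bibitem{AKP17} R.~Abebe, J.~Kleinberg and D.~Parkes. Fair division via social comparison. In \emph{AAMAS}, 2017.

\bibitem{AG20} N.~Alon and A.~Graur. Efficient splitting of measures and necklaces. arXiv:2006.16613, 2020.

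\bibitem{Aziz26} H.~Aziz. A deterministic polynomial-query protocol for envy-free cake cutting. arXiv:2611.30002, 2026.

\bibitem{AM16} H.~Aziz and S.~Mackenzie. A discrete and bounded envy-free cake cutting protocol for any number of agents. In \emph{FOCS}, 2016.

\bibitem{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3:1--8, 1981.

\bibitem{BQZ17} X.~Bei, Y.~Qiao and S.~Zhang. Networked fairness in cake cutting. In \emph{IJCAI}, 2017. arXiv:1707.02033.

\bibitem{BSW20} X.~Bei, X.~Sun, H.~Wu, J.~Zhang, Z.~Zhang and W.~Zi. Cake cutting on graphs: a discrete and bounded proportional protocol. In \emph{SODA}, 2020. arXiv:1907.05083.

\bibitem{EP06} J.~Edmonds and K.~Pruhs. Cake cutting really is not a piece of cake. In \emph{SODA}, 2006.

\bibitem{EP84} S.~Even and A.~Paz. A note on cake cutting. \emph{Discrete Applied Mathematics}, 7:285--296, 1984.

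\bibitem{FH26} A.~Farhadi and M.~Hajiaghayi. The query complexity of envy-free division: cake, chores, and mixed resources. arXiv:2611.11424, 2026.

\bibitem{GHMR22} G.~Ghalme, X.~Huang, Y.~Machino and N.~Rathi. A discrete and bounded locally envy-free cake cutting protocol on trees. arXiv:2211.06458, 2022.

\bibitem{Hyers41} D.~H. Hyers. On the stability of the linear functional equation. \emph{Proceedings of the National Academy of Sciences}, 27:222--224, 1941.

\bibitem{MS26} S.~Mackenzie and M.~Suzuki. Exact envy-free cake cutting with polynomial expected queries. arXiv:2610.28535, 2026.

\bibitem{RW98} J.~Robertson and W.~Webb. \emph{Cake-Cutting Algorithms: Be Fair If You Can}. A K Peters, 1998.

\bibitem{Shah26} N.~Shah. Proportional cake cutting in linear expected queries. arXiv:2612.40953.

\bibitem{TF21} J.~Tucker-Foltz. Thou shalt covet the average of thy neighbors' cakes. arXiv:2106.11178, 2021.

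\end{thebibliography}

\end{document}
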